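\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mass}{\operatorname{M}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\AZ}{\operatorname{A}_{\Z}}
\newcommand{\AR}{\operatorname{A}_{\R}}
\newcommand{\D}{\mathcal{D}}

\newenvironment{subproof}{\noindent{\it Proof of claim.}}{\medskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subclaim}{Claim}[theorem]

\title{Least Area for Multiples of a Smooth Curve Need Not Stabilize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A closed curve in $\R^4$ can be cheaper to span in bulk: $k$ copies of it may bound less than $k$ times the least area of one copy.
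As $k$ grows, the area per copy tends to the least mass of a spanning current with {\em real} coefficients.

Is this limit always reached by some multiple of a smooth curve?
It is reached at $k=1$ in $\R^3$, and at some finite $k$ in the corresponding problem on any finite simplicial complex.
White and Morgan showed in 1984 that the necessary $k$ can be arbitrarily large, using a different curve for each $k$.

We show that it may never be reached.
There is a union of six disjoint round circles in $\R^4$ for which no multiple attains the limit.
It follows that no real mass minimizer for this curve is a superposition of integral currents without cancellation of mass or boundary mass.
After a rescaling, no multiple of the curve has an integral optimal flat norm decomposition.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a smooth closed curve in $\R^n$, by which we mean a compact oriented $1$-dimensional submanifold without boundary, not necessarily connected.
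Plateau's problem for $\Gamma$ can be posed among integral currents or among currents with real coefficients.
Write $\AZ(\Gamma)$ and $\AR(\Gamma)$ for the two least masses.
Federer~\cite{Fe1974} proved that
\[
\AR(\Gamma)=\lim_{k\to\infty}\frac{\AZ(k\Gamma)}{k}=\inf_{k\geq1}\frac{\AZ(k\Gamma)}{k},
\]
and that $\AR(\Gamma)=\AZ(\Gamma)$ when $n=3$.
L.~C.~Young~\cite{Yo1963} found a curve in $\R^4$ with $\AZ(2\Gamma)<2\AZ(\Gamma)$.
White~\cite{Wh1984} and Morgan~\cite{Mo1984} then constructed, for each $m$, a smooth curve in $\R^4$ such that
\begin{equation}
\label{eq:record}
\frac{\AZ(m\Gamma)}{m}<\frac{\AZ(k\Gamma)}{k}\qquad\text{for all }1\leq k<m.
\end{equation}

Their curves depend on $m$, so the examples leave a basic question open: must the infimum be attained for each fixed smooth curve?
Equivalently, does every smooth curve have a real mass minimizer of the form $S/k$ with $S$ integral?
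The question matters because calibrations certify real minimality.
If the answer is yes, then some multiple of every smooth curve bounds a calibrated integral current.

For a curve that is merely rectifiable, one could try to assemble infinitely many shrinking copies of the known examples.
A smooth curve is almost straight at small scales, which rules this out.
The discrete problem also points to a positive answer.
On a finite simplicial complex the real problem is a linear program with integer constraints, so it has a rational optimal solution.

\medskip
\noindent{\bfseries Our Contributions:}
We show that the answer is no, in the lowest possible dimension.
Theorem~\ref{thm:main} gives a union $\Gamma$ of six disjoint round circles in $\R^4$ such that
\[
\AZ(k\Gamma)>k\AR(\Gamma)\qquad\text{for every }k\geq1.
\]
This single real-analytic curve satisfies \eqref{eq:record} for infinitely many $m$.
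We know of no earlier smooth example in a Euclidean space.
The proof uses no regularity theory for minimizers.
Our curve is disconnected, and we do not settle the question for connected curves.

\medskip
\noindent{\bfseries Related Work:}
Lawson~\cite{La1975} studied the stabilization question for homology classes of flat tori.
Liu~\cite{Li2023} produced open sets of Riemannian metrics in which homologically minimizing surfaces cannot be calibrated.
Those settings provide ambient topology and a choice of metric, while here only the boundary can be chosen.
R.~Young~\cite{Yo2018} bounded the saving for a fixed multiple, proving that $\AZ(\Gamma)\leq C(k,n)\AZ(k\Gamma)$.

Several of our tools have familiar sources.
Morgan~\cite{Mo1976} used a circle of symmetries to obtain a continuum of minimizers with one boundary.
Theorem~\ref{thm:nocorner} is an analogue of a principle of Aubry--Mather theory: the minimal action has no corner at a rational slope whose periodic minimizers form a foliation~\cite{Ma1990,Ba1994}.
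Its proof uses the first cousin principle for calibrations~\cite{Ha1990}.
The folding map of Lemma~\ref{lem:fold} is in the spirit of Lawlor's area-nonincreasing retractions~\cite{La1991}.

\subsection{Definitions}

We follow the notation of Federer~\cite{Fe1969}, and all currents have compact support.
The mass $\mass$ is dual to the comass, and $\|\omega\|$ denotes the supremum of the comass of a form $\omega$.
An integral $2$-current $S$ has a mass measure $\|S\|$ and an oriented unit tangent plane $\vec S$.
For a real $1$-cycle $\Gamma$ of finite mass, put
\[
\AR(\Gamma)=\inf\{\mass(T)\mid \partial T=\Gamma\}.
\]
This is a norm.
For integral $\Gamma$, the number $\AZ(\Gamma)$ is defined in the same way with $T$ integral.
Both infima are attained.

Write points of $\R^4=\R^2\times\C$ as $(x,w)$, with $w=re^{i\varphi}$.
The circle acts by rotating $w$, and its generator $K=\partial/\partial\varphi$ has length $r$.
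The word {\em invariant} refers to this action.
The orbit space is
\[
Q=\{(x,r)\mid x\in\R^2,\ r\geq0\},
\]
and we call $\{r=0\}$ the {\em floor}.
We identify functions and subsets of $Q$ with invariant functions and subsets of $\R^4$.
For $p=(x,r)\in Q$, let $C(p)=C(x,r)$ be the corresponding circle, oriented by increasing $\varphi$.

For $p,q\in Q$ define
\[
\D(p,q)=\inf\ 2\pi\int r\,ds,
\]
where the infimum is over polygonal paths from $p$ to $q$ in $Q$.
Rotating a path gives a surface whose area is this integral, so
\begin{equation}
\label{eq:rotate}
\AR\bigl(C(p)-C(q)\bigr)\leq\D(p,q).
\end{equation}
If $p$ and $q$ have radii $r$ and $r'$, then $\D(p,q)\geq\pi|r^2-r'^2|$.
Equality holds when $q$ lies on the floor or has the same $x$-coordinate as $p$.

A function $u$ on $Q$ is {\em admissible} if $|u(p)-u(q)|\leq\D(p,q)$ for all $p,q$.
Equivalently, $u$ is locally Lipschitz with pointwise Lipschitz constant at most $2\pi r$.
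Maxima and minima of admissible functions are admissible.
An admissible function that vanishes on the floor satisfies $|u|\leq\pi r^2$.

\subsection{Overview}

We begin with an invariant curve $\Gamma_0$ made of three circles, together with a much larger circle $C_R=C(0,R)$.
The central object is the convex function
\begin{equation}
\label{eq:N}
N(\theta)=\AR(\Gamma_0+\theta C_R),\qquad\theta\in\R.
\end{equation}

The first step is to arrange that $N$ is not affine on $[0,1]$ (Theorem~\ref{thm:nonaffine}).
A large flat disk can carry a small multiple of one circle to a distant circle at little cost per unit.
It cannot do so for a whole circle.

The second step uses the symmetry.
Suppose that $N(\theta)$ is attained by $S/k$ with $S$ integral, where $0<\theta<1$.
Then $\theta$ is rational, and we show that $N$ is differentiable at $\theta$ (Theorem~\ref{thm:nocorner}).
Such minimizers therefore account for only countably many slopes of $N$.

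The last step turns a prescribed slope $c$ into a boundary.
We add two more circles, which offer a second way to span $C_R$ at a cost of exactly $c$ per unit of multiplicity.
A minimizer must divide $C_R$ between the two alternatives, using a fraction $\theta$ at which $c$ is a subgradient of $N$.
We choose $c$ outside the countable set.
An approximate computation of the cost would be useless here, so the main work is to prove that the two alternatives separate exactly.

\section{Preliminaries}

We use the following results of Federer.

\begin{theorem}[Federer~\cite{Fe1974}]
\label{thm:federer}
Let $\Gamma$ be a $1$-cycle of finite mass in $\R^n$.
\begin{enumerate}
\item[(a)] $\AR(\Gamma)=\sup\{\Gamma(\eta)\mid\eta\text{ is a smooth $1$-form with }\|d\eta\|\leq1\}$.
\item[(b)] If $\Gamma$ is integral, then $\AZ(k\Gamma)/k\to\AR(\Gamma)$ as $k\to\infty$.
\item[(c)] If $\Gamma$ is integral and $n=3$, then $\AZ(\Gamma)=\AR(\Gamma)$.
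\end{enumerate}
\end{theorem}

Part (a) is an application of the Hahn--Banach theorem.
For invariant $\Gamma$, averaging shows that invariant forms suffice in (a).
We call a smooth invariant $1$-form with $\|d\eta\|\leq1$ a {\em test form}.

\begin{lemma}
\label{lem:support}
Let $\Gamma_0$ be an invariant $1$-cycle of finite mass, and define $N$ by \eqref{eq:N}.
If $c$ is a subgradient of $N$ at $\theta$, then there are test forms $\eta_n$ with
\[
\Gamma_0(\eta_n)\to N(\theta)-c\theta\qquad\text{and}\qquad C_R(\eta_n)\to c.
\]
\end{lemma}

\begin{proof}
The pairs $(\Gamma_0(\eta),C_R(\eta))$ form a convex set $E\subset\R^2$ with support function $h(\alpha,\beta)=\AR(\alpha\Gamma_0+\beta C_R)$.
Put $\lambda(\alpha,\beta)=\alpha(N(\theta)-c\theta)+\beta c$.
By homogeneity, $h-\lambda\geq0$ for $\alpha>0$, with equality at $(1,\theta)$.
A local minimum of a convex function is global, so $\lambda\leq h$ everywhere.
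Hence $(N(\theta)-c\theta,c)$ lies in the closure of $E$.
\end{proof}

The {\em potential} of a test form $\eta$ is the smooth invariant function $u=2\pi\eta(K)$.
Thus $u(p)=C(p)(\eta)$.

\begin{lemma}
\label{lem:potential}
Let $\eta$ be a test form with potential $u$.
\begin{enumerate}
\item[(a)] We have $du=2\pi\,d\eta(\,\cdot\,,K)$. The function $u$ is admissible and vanishes on the floor.
\item[(b)] Let $\chi\colon\R\to\R$ be smooth, with $0\leq\chi'\leq1$ and $\chi(s)=s$ near $0$. Then
\[
\eta'=\eta+\frac{1}{2\pi}\bigl(\chi(u)-u\bigr)\,d\varphi
\]
is a test form with potential $\chi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (a) is Cartan's formula for the invariant form $\eta$.
The other assertions in (a) follow from $|K|=r$.

The added term in (b) vanishes near the floor, so $\eta'$ is smooth.
Off the floor, write $d\eta=H+V$ with $V=du\wedge d\varphi/2\pi$.
By (a), $H(\,\cdot\,,K)=0$.
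The orthogonal reflection of the tangent space that reverses $K$ therefore takes $H+V$ to $H-V$.
Both have comass at most $1$, and so does their convex combination $d\eta'=H+\chi'(u)V$.
\end{proof}

We also need Stokes' theorem with Lipschitz data.
A {\em Lipschitz $1$-form} is a finite sum $\xi=\sum f_i\,dg_i$ with $f_i,g_i$ locally Lipschitz.
On an integral $2$-current $S$, the tangential differentials of these functions exist $\|S\|$-almost everywhere.
They define $d\xi(\vec S)=\sum(df_i\wedge dg_i)(\vec S)$.
The tangential differential of a function vanishes almost everywhere on any set where the function is constant.
If $\partial S$ is a sum of smooth closed curves, then
\begin{equation}
\label{eq:stokes}
\int d\xi(\vec S)\,d\|S\|=\int_{\partial S}\xi.
\end{equation}
This follows by pushing $S$ forward under the maps $(f_i,g_i)$, see~\cite[4.1.14, 4.1.30]{Fe1969}.

Finally, we recall the classical fact that two disks are optimal for well separated circles.

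\begin{lemma}
\label{lem:disks}
If $|x-x'|\geq r+r'$, then $\D\bigl((x,r),(x',r')\bigr)=\pi(r^2+r'^2)$.
\end{lemma}

\begin{proof}
A path through the floor gives the upper bound.
Now take any path, and let $m$ be the least value of its radius $y$.
Since $(y-m)^2+m^2\leq y^2$, we have $y\,ds\geq(y-m)|dy|+m|dx|$.
The cost of the path is thus at least
\[
\pi(r-m)^2+\pi(r'-m)^2+2\pi m|x-x'|\geq\pi(r^2+r'^2).\qedhere
\]
\end{proof}

\section{Results}

Let $b=(200,0)\in\R^2$.
For $\Lambda>200$, let $Z$ be the circle $\{|x|=\Lambda,\ w=0\}$, oriented counterclockwise.
Set
\[
\Gamma_0=Z+C(b,1)-C(0,1),\qquad A=\pi\Lambda^2,\qquad R=5\Lambda.
\]
The number $\Lambda$ is fixed in Lemma~\ref{lem:upper}.
We start by showing that the disk bounded by $Z$ is of limited help in spanning the two unit circles.

\begin{lemma}
\label{lem:lower}
For every $\Lambda>200$ we have $A+\pi\leq\AR(\Gamma_0)\leq A+2\pi$.
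\end{lemma}

\begin{proof}
Three flat disks give the upper bound.

For the lower bound, take the function on $\R^2$ that equals $-\pi/2$ for $|x|\leq1$, equals $\pi/2$ for $|x|\geq e^5$, and is affine in $\log|x|$ in between.
Its gradient is at most $\pi/5$, and its Dirichlet integral is $2\pi^3/5<4\pi$.
Mollifying it gives a smooth function $\gamma$ with
\[
\gamma(0)=-\frac\pi2,\qquad\gamma(b)=\frac\pi2,\qquad|\nabla\gamma|\leq1,\qquad\int_{\R^2}|\nabla\gamma|^2\leq4\pi.
\]
Put $a=1-|\nabla\gamma|^2/4$ and
\[
\omega=a\,dx_1\wedge dx_2+d\Bigl(\tfrac12r^2\sin\gamma\;d\varphi\Bigr).
\]

We check that $\omega$ has comass at most $1$ on $\{r\leq1\}$.
In a suitable orthonormal coframe,
\[
\omega=a\,e^{12}+\sin\gamma\;e^{34}+\varepsilon\cos\gamma\;e^{14},\qquad\varepsilon=\tfrac12r|\nabla\gamma|.
\]
Let $\sigma_1\geq\sigma_2\geq0$ be the coefficients of the normal form of $\omega$, so that $\sigma_1$ is its comass.
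Then $\sigma_1^2+\sigma_2^2=|\omega|^2$ and $\sigma_1\sigma_2=|a\sin\gamma|\leq1$.
It follows that
\[
(1-\sigma_1^2)(1-\sigma_2^2)=(1-a^2-\varepsilon^2)\cos^2\gamma\geq0.
\]
If $\sigma_1>1$, then $\sigma_2<1$ and this product would be negative.
Hence $\sigma_1\leq1$.

Now let $\partial T=\Gamma_0$.
After a nearest point projection we may assume that $T$ is supported in $\{r\leq1\}$.
The projection of $T$ to the $x$-plane is the disk bounded by $Z$, by the constancy theorem.
Therefore
\[
\mass(T)\geq T(\omega)=\int_{|x|<\Lambda}a+\pi\bigl(\sin\gamma(b)-\sin\gamma(0)\bigr)\geq A-\pi+2\pi.\qedhere
\]
\end{proof}

A small multiple of the two unit circles is cheaper per unit.

\begin{lemma}
\label{lem:upper}
There are $\tau\in(0,1)$ and $\Lambda>200$ such that
\[
\AR\bigl(Z+\tau C(b,1)-\tau C(0,1)\bigr)\leq A+2\tau.
\]
\end{lemma}

\begin{proof}
Let $h(x)=1$ for $|x|\leq200$, and let $h(x)=\log(\Lambda/|x|)/\log(\Lambda/200)$ for $200\leq|x|\leq\Lambda$.
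The graph $w=h(x)$ has boundary $Z$, and its area is at most
\[
A+\frac12\int|\nabla h|^2=A+\frac{\pi}{\log(\Lambda/200)}.
\]
Let $T_1$ be the average of the rotations of this graph.
On the $3$-manifold $Y=\{|x|<200,\ r=1\}$, the current $T_1$ has density $e_1\wedge e_2/2\pi$ with respect to volume.

Average the broken lines from $0$ through $(100,s)$ to $b$ over $|s|\leq50$.
This gives an integrable vector field $J$ on $\{|x|<200\}$ with $\int J\cdot\nabla f=f(b)-f(0)$ for all smooth $f$.
Let $T_2$ be the current with density $J\wedge K$ on $Y$.
Taking $f(x)=C(x,1)(\eta)$ for a smooth $1$-form $\eta$ shows that $\partial T_2=C(b,1)-C(0,1)$.

Every $2$-vector tangent to $Y$ is simple, so its mass is its Euclidean length.
Hence
\[
\mass(T_1+\tau T_2)\leq A+\frac{\pi}{\log(\Lambda/200)}+\int\Bigl(\sqrt{1+4\pi^2\tau^2|J|^2}-1\Bigr)\,dx.
\]
The integral does not depend on $\Lambda$, and it is $o(\tau)$ as $\tau\downarrow0$ by dominated convergence.
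Choose $\tau$ so that it is at most $\tau$.
Then choose $\Lambda$ so that the middle term is at most $\tau$.
\end{proof}

We fix these values of $\tau$ and $\Lambda$, and let $N$ be the function in \eqref{eq:N}.

\begin{theorem}
\label{thm:nonaffine}
There is a nonempty open interval $I\subset(\pi,\pi R^2)$ with the following property.
Every $c\in I$ is a subgradient of $N$ at some point, and all such points lie in $(0,1)$.
\end{theorem}

\begin{proof}
The form $dx_1\wedge dx_2+r\,dr\wedge d\varphi$ has comass $1$, which gives $N(1)\geq A+\pi R^2$.
Lemma~\ref{lem:lower} gives $N(0)\geq A+\pi$.
Next, write
\[
\Gamma_0+(1-\tau)C_R=\bigl(Z+\tau C(b,1)-\tau C(0,1)\bigr)+(1-\tau)\bigl(C_R-C(0,1)+C(b,1)\bigr).
\]
The cycle in the last bracket bounds an annulus and a disk of total area $\pi R^2$.
By Lemma~\ref{lem:upper},
\[
N(1-\tau)\leq A+2\tau+(1-\tau)\pi R^2<\tau N(0)+(1-\tau)N(1).
\]
So $N$ is not affine on $[0,1]$, and its one-sided derivatives satisfy
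\[
N'(0+)<N(1)-N(0)<N'(1-).
\]
Take $I=\bigl(N(1)-N(0),\,N'(1-)\bigr)$.
The assertions about subgradients follow from convexity.
The left endpoint of $I$ is at least $\pi R^2-2\pi>\pi$ by Lemma~\ref{lem:lower}.
The right endpoint is at most $\AR(C_R)=\pi R^2$.
\end{proof}

The next theorem is where integrality and symmetry meet.

\begin{theorem}
\label{thm:nocorner}
Let $0<j<k$ be integers.
Suppose that $S$ is an integral current with
\[
\partial S=k\Gamma_0+jC_R\qquad\text{and}\qquad\mass(S)=kN(j/k).
\]
Then $N$ is differentiable at $j/k$.
\end{theorem}

\begin{proof}
Suppose that $c\neq\tilde c$ are both subgradients at $j/k$.
Let $\eta_n$ and $\tilde\eta_n$ be the corresponding test forms from Lemma~\ref{lem:support}, with potentials $u_n$ and $\tilde u_n$.
We have $S(d\eta_n)=k\Gamma_0(\eta_n)+jC_R(\eta_n)\to\mass(S)$.
Thus the nonnegative functions $\epsilon_n=1-d\eta_n(\vec S)$ tend to $0$ in $L^1(\|S\|)$.
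The same is true of $\tilde\epsilon_n=1-d\tilde\eta_n(\vec S)$.

Let $X$ be a unit vector in the tangent plane of $S$, and let $K^\perp$ be the normal part of $K$.
By Lemma~\ref{lem:potential}(a),
\[
\frac{du_n(X)}{2\pi}=(1-\epsilon_n)\langle\vec S,X\wedge K\rangle+d\eta_n(X,K^\perp).
\]
The covector $d\eta_n(X,\,\cdot\,)$ has norm at most $1$, and its tangential part has norm $|1-\epsilon_n|$.
Hence $|d\eta_n(X,K^\perp)|\leq r\sqrt{2\epsilon_n}$.
The same statements hold for $\tilde u_n$.
So the tangential gradient of $g_n=u_n-\tilde u_n$ satisfies
\begin{equation}
\label{eq:gradient}
|\nabla^Sg_n|\leq2\pi r\bigl(\epsilon_n+\tilde\epsilon_n+\sqrt{2\epsilon_n}+\sqrt{2\tilde\epsilon_n}\bigr)\longrightarrow0\qquad\text{in }L^1(\|S\|).
\end{equation}

We know that $g_n(0,R)\to\delta=c-\tilde c\neq0$.
Along a subsequence, $g_n(0,1)\to\delta_0$ and $g_n(b,1)\to\delta_b$ for some $\delta_0,\delta_b\in\R$.
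Choose $\chi\in C_c^\infty(\R\setminus\{0\})$ with $\chi(\delta)=1$ and $\chi(\delta_0),\chi(\delta_b)\in\{0,1\}$.
Since $|g_n|\leq2\pi r^2$, the forms $\chi(g_n)\,d\varphi$ vanish on a fixed neighborhood $\{r<r_0\}$ of the floor.
In particular they are smooth, and
\[
\frac1{2\pi}S\bigl(\chi'(g_n)\,dg_n\wedge d\varphi\bigr)=j\,\chi(g_n(0,R))+k\,\chi(g_n(b,1))-k\,\chi(g_n(0,1)).
\]
The left side tends to $0$ by \eqref{eq:gradient}.
Therefore $j=k(\chi(\delta_0)-\chi(\delta_b))\in\{-k,0,k\}$, a contradiction.
\end{proof}

To separate $\Gamma_0$ from the circles still to be added, we use polar coordinates in $Q$ about the {\em apex} $(0,R)$.
Let $\rho$ be the Euclidean distance to the apex, and let $\psi\in[0,\pi]$ be the angle from the downward direction.
Thus
\[
|x|=\rho\sin\psi,\qquad r=R-\rho\cos\psi.
\]
We include the apex in sets defined by weak inequalities on $\psi$, and exclude it from sets defined by strict ones.
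Since $\Lambda/(R-1)\leq1/4<\tan(\pi/12)$, the curves $\Gamma_0$ and $C_R$ lie in $\{\psi\leq\pi/12\}$.
We write $s_+=\max(s,0)$.

\begin{lemma}
\label{lem:fold}
There is a $1$-Lipschitz map $\Phi\colon\R^4\to\R^4$ that is the identity on $\{\psi\leq\pi/12\}$ and satisfies
\[
\Phi(x,re^{i\varphi})=\bigl(0,\,(R-\rho)_+e^{i\varphi}\bigr)\qquad\text{on }\{\psi\geq\pi/6\}.
\]
\end{lemma}

\begin{proof}
Put $\psi'=\bigl(\min(\psi,\pi/6-\psi)\bigr)_+$ and
\[
x'=\rho\sin\psi'\,\frac{x}{|x|},\qquad r'=(R-\rho\cos\psi')_+,
\]
with $x'=0$ when $x=0$.
In spherical coordinates the Euclidean metric on $Q$ is $d\rho^2+\rho^2(d\psi^2+\sin^2\psi\,d\vartheta^2)$.
The function $\psi\mapsto\psi'$ is $1$-Lipschitz and $\sin\psi'\leq\sin\psi$.
Hence $(x,r)\mapsto(x',r')$ is $1$-Lipschitz.
Also $r'\leq r$, because $\psi'\leq\psi$.

Define $\Phi(x,re^{i\varphi})=(x',r'e^{i\varphi})$.
The squared distance between $(x,re^{i\varphi})$ and $(\tilde x,\tilde re^{i\tilde\varphi})$ is
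\[
\bigl(|x-\tilde x|^2+(r-\tilde r)^2\bigr)+2r\tilde r\bigl(1-\cos(\varphi-\tilde\varphi)\bigr),
\]
and $\Phi$ increases neither summand.
\end{proof}

\noindent We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
For uncountably many $t\in(11R,40R)$, the curve
\[
\Gamma=\Gamma_0+C(0,R)-C(0,30R)+C(te_1,10R),
\]
which consists of six disjoint round circles in $\R^4$, satisfies
\[
\AZ(k\Gamma)>k\AR(\Gamma)\qquad\text{for every integer }k\geq1.
\]
\end{theorem}

\begin{proof}
Let $I$ be the interval of Theorem~\ref{thm:nonaffine}.
Choose $c\in I$ outside the countable set
\begin{equation}
\label{eq:countable}
\{N'(\theta)\mid\theta\text{ is rational and $N$ is differentiable at }\theta\}.
\end{equation}
Then $c$ is a subgradient of $N$ at some $\theta_*\in(0,1)$.

Put $p_-=(0,30R)$ and $p_+=(te_1,10R)$.
The number $\ell=\D(p_-,p_+)$ is a continuous function of $t$.
For $t=11R$, the straight segment gives $\ell\leq40\sqrt{521}\,\pi R^2<998\pi R^2$.
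For $t=40R$, Lemma~\ref{lem:disks} gives $\ell=1000\pi R^2$.
Since $0<c<\pi R^2$, we can choose $t\in(11R,40R)$ with
\begin{equation}
\label{eq:ell}
\ell=999\pi R^2-c.
\end{equation}
Different values of $c$ give different values of $t$, so it is enough to prove the conclusion for this $t$.
Set
\[
\mu=N(\theta_*)+(1-\theta_*)c+\ell.
\]

\begin{subclaim}
\label{claim:upper}
$\AR(\Gamma)\leq\mu$.
\end{subclaim}

\begin{subproof}
We have
\[
\Gamma=(\Gamma_0+\theta_*C_R)+\theta_*\bigl(C(p_+)-C(p_-)\bigr)+(1-\theta_*)\bigl(C_R-C(p_-)+C(p_+)\bigr).
\]
The cycle in the last bracket bounds an annulus of area $899\pi R^2$ together with a disk of area $100\pi R^2$.
By \eqref{eq:rotate} and \eqref{eq:ell},
\[
\AR(\Gamma)\leq N(\theta_*)+\theta_*\ell+(1-\theta_*)(\ell+c)=\mu.
\]
\end{subproof}

We next construct forms that give the matching lower bound.
Lemma~\ref{lem:support} provides test forms $\eta_n$ with
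\begin{equation}
\label{eq:limits}
\Gamma_0(\eta_n)\to N(\theta_*)-c\theta_*,\qquad C_R(\eta_n)\to c.
\end{equation}
We may assume that their potentials satisfy
\begin{equation}
\label{eq:truncated}
u_n\leq c+1/n.
\end{equation}
To arrange this, apply Lemma~\ref{lem:potential}(b) with a function $\chi_n\leq c+1/n$ that is the identity on $(-\infty,c]$.
The values on $\Gamma_0$ do not change, since $|u_n|\leq\pi<c$ there.
The second limit in \eqref{eq:limits} is also preserved.

Define functions on $Q$ by
\begin{align*}
f_n&=u_n\bigl(0,(R-\rho)_+\bigr),\\
f_n^-&=c+1/n-899\pi R^2+\D(\,\cdot\,,p_-),\\
f^+&=100\pi R^2-\D(\,\cdot\,,p_+),\\
U_n&=\max\bigl(\min(f_n,f_n^-),\,f^+\bigr).
\end{align*}
The pointwise Lipschitz constant of $f_n$ is at most $2\pi(R-\rho)_+\leq2\pi r$.
All four functions are therefore admissible.
On the floor, $f_n=f^+=0$ and $f_n^->0$, so $U_n=0$ there.

\begin{subclaim}
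\label{claim:glue}
We have $U_n=f_n$ on $\{\psi\leq\pi/4\}$, and $U_n(p_+)-U_n(p_-)\geq\ell-1/n$.
\end{subclaim}

\begin{subproof}
Let $p=(x,r)$ satisfy $\psi\leq\pi/4$, so that $|x|\leq R-r$.
Then $\D(p,p_-)\geq899\pi R^2$, and \eqref{eq:truncated} gives $f_n^-(p)\geq c+1/n\geq f_n(p)$.
Also $|te_1-x|\geq10R+r$, so Lemma~\ref{lem:disks} gives $f^+(p)=-\pi r^2\leq f_n(p)$.
This proves the first assertion.

By \eqref{eq:ell}, $f^+(p_-)=c-899\pi R^2\leq f_n^-(p_-)$.
Hence $U_n(p_-)\leq c+1/n-899\pi R^2$.
Since $U_n(p_+)\geq f^+(p_+)=100\pi R^2$, the second assertion follows.
\end{subproof}

With $\Phi$ as in Lemma~\ref{lem:fold}, put $v_n=U_n-f_n$ and
\[
\xi_n=\Phi^*\eta_n+\frac{v_n}{2\pi}\,d\varphi.
\]
This is a Lipschitz $1$-form.
Indeed, for $w=w_1+iw_2$ we have
\[
v_n\,d\varphi=\frac{v_nw_1}{r^2}\,dw_2-\frac{v_nw_2}{r^2}\,dw_1.
\]
The bounds $|v_n|\leq2\pi r^2$ and $|\nabla v_n|\leq4\pi r$ show that the two coefficients, extended by zero on the floor, are Lipschitz.

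On $\Gamma_0$ and $C_R$, the form $\xi_n$ restricts to $\eta_n$.
Its integral over $C(p_\pm)$ is $U_n(p_\pm)$.
By \eqref{eq:limits} and Claim~\ref{claim:glue},
\begin{equation}
\label{eq:boundaryvalue}
\liminf_{n\to\infty}\int_\Gamma\xi_n\geq\mu.
\end{equation}
Let $W$ be the open set $\{\pi/6<\psi<\pi/4\}\subset\R^4$.

\begin{subclaim}
\label{claim:comass}
For every integral $2$-current $S$, we have $|d\xi_n(\vec S)|\leq1$ almost everywhere with respect to $\|S\|$.
Moreover, there is a Borel function $\kappa<1$ on $W$, independent of $n$, with $|d\xi_n(\vec S)|\leq\kappa$ almost everywhere in $W$.
\end{subclaim}

\begin{subproof}
The open sets $\{\psi<\pi/4\}$ and $\{\psi>\pi/6\}$ cover the complement of $C_R$, and $C_R$ is $\|S\|$-null.
On the first set $v_n=0$, so $d\xi_n=\Phi^*d\eta_n$.
The bound holds there because $\Phi$ is $1$-Lipschitz.

On the second set, $\Phi$ takes values in the plane $\{x=0\}$.
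The restriction of $d\eta_n$ to that plane is $du_n\wedge d\varphi/2\pi$, by Lemma~\ref{lem:potential}(a).
So off the floor we have, tangentially and almost everywhere,
\[
\Phi^*d\eta_n=\frac1{2\pi}\,df_n\wedge d\varphi\qquad\text{and}\qquad d\xi_n=\frac1{2\pi}\,dU_n\wedge d\varphi.
\]
The bound follows because $U_n$ is admissible and $|d\varphi|=1/r$.
On the part of the floor in the second set, $\Phi$ and the coefficients $v_nw_i/r^2$ vanish identically.
Hence $d\xi_n(\vec S)=0$ almost everywhere there.

Finally, $U_n=f_n$ in $W$.
We may therefore take $\kappa=(R-\rho)_+/r$ off the floor and $\kappa=0$ on it.
This is less than $1$, since $r=R-\rho\cos\psi>R-\rho$ in $W$.
\end{subproof}

Suppose now that the conclusion fails for some $k$.
By Claim~\ref{claim:upper}, there is an integral current $S$ with $\partial S=k\Gamma$ and $\mass(S)\leq k\mu$.
Combining \eqref{eq:stokes}, \eqref{eq:boundaryvalue} and Claim~\ref{claim:comass}, we obtain
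\begin{equation}
\label{eq:calibrated}
\int\bigl(1-d\xi_n(\vec S)\bigr)\,d\|S\|\longrightarrow0,
\end{equation}
where the integrands are nonnegative.
Let $S_0$ be the restriction of $S$ to $\{\psi\leq\pi/6\}$.

\begin{subclaim}
\label{claim:split}
The current $S_0$ is integral, and $\partial S_0=k\Gamma_0+jC_R$ for some integer $j$.
\end{subclaim}

\begin{subproof}
By \eqref{eq:calibrated} and Claim~\ref{claim:comass}, $\int_W(1-\kappa)\,d\|S\|=0$.
Thus $\spt S$ does not meet $W$.
Near each point outside $C_R$, the current $S_0$ therefore agrees with $S$ or with $0$.
It follows that $\partial S_0-k\Gamma_0$ is a flat $1$-cycle supported on $C_R$.
By the constancy theorem~\cite[4.1.31]{Fe1969}, it equals $jC_R$ for some $j\in\R$.

The projection of $\Gamma_0$ to the $w$-plane is zero.
So the projection of $S_0$ is $j$ times the disk of radius $R$.
This projection has integer multiplicity, and hence $j\in\Z$.
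\end{subproof}

\begin{subclaim}
\label{claim:attained}
We have $\mass(S_0)=kN(j/k)$, and $c$ is a subgradient of $N$ at $j/k$.
\end{subclaim}

\begin{subproof}
By \eqref{eq:calibrated}, then \eqref{eq:stokes} and \eqref{eq:limits},
\[
\mass(S_0)=\lim_{n\to\infty}\int d\xi_n(\vec S)\,d\|S_0\|=k\Bigl(N(\theta_*)+c\Bigl(\frac jk-\theta_*\Bigr)\Bigr).
\]
The right side is at most $kN(j/k)$, since $c$ is a subgradient at $\theta_*$.
The left side is at least $kN(j/k)$ by the definition of $N$.
So equality holds, and the supporting line of slope $c$ touches the graph of $N$ at $j/k$.
\end{subproof}

Since $c\in I$, Theorem~\ref{thm:nonaffine} and Claim~\ref{claim:attained} give $0<j<k$.
Theorem~\ref{thm:nocorner}, applied to $S_0$, shows that $N$ is differentiable at $j/k$.
Thus $c=N'(j/k)$ belongs to the set \eqref{eq:countable}, contrary to its choice.
\end{proof}

\begin{corollary}
The infimum $\inf_k\AZ(k\Gamma)/k$ is attained for every smooth closed curve $\Gamma\subset\R^n$ if and only if $n\leq3$.
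For each $n\geq4$, there is a real-analytic closed curve in $\R^n$ that satisfies \eqref{eq:record} for infinitely many $m$.
\end{corollary}

\begin{proof}
Orthogonal projection shows that neither $\AZ$ nor $\AR$ changes when the ambient dimension is increased.
The case $n\leq3$ thus follows from Theorem~\ref{thm:federer}(c).
For $n\geq4$, use the curve of Theorem~\ref{thm:main}.
By Theorem~\ref{thm:federer}(b), the sequence $\AZ(k\Gamma)/k$ converges to a number smaller than each of its terms.
Such a sequence sets a new strict minimum infinitely often.
\end{proof}

\section{Superpositions and Flat Norm Decompositions}

Morgan asked whether every normal current is an integral of integral currents, with no cancellation of mass or of boundary mass~\cite{Br1986}.
Zworski~\cite{Zw1988} showed that this fails for general normal currents.
A minimizer of the form $S/k$ trivially has such a representation, so one might still expect it for some minimizer of each smooth curve.
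This also fails.

\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{thm:main}, and let $T$ satisfy $\partial T=\Gamma$ and $\mass(T)=\AR(\Gamma)$.
There is no positive measure $\nu$ and measurable family of integral currents $S_\alpha$ such that
\[
T=\int S_\alpha\,d\nu,\qquad\mass(T)=\int\mass(S_\alpha)\,d\nu,\qquad\mass(\partial T)=\int\mass(\partial S_\alpha)\,d\nu.
\]
\end{corollary}

\begin{proof}
Suppose that such a family exists, and let $\Gamma_1,\dots,\Gamma_6$ be the oriented components of $\Gamma$.
The first and last equalities force $\partial S_\alpha$ to be supported on $\Gamma$ for almost every $\alpha$.
By the constancy theorem, $\partial S_\alpha=\sum_iz_i(\alpha)\Gamma_i$ with $z(\alpha)\in\Z^6$.
Moreover $\int z\,d\nu=\mathbf 1=(1,\dots,1)$.

Let $\lambda$ be a linear functional supporting the norm $z\mapsto\AR(\sum z_i\Gamma_i)$ at $\mathbf 1$.
Then $\mass(S_\alpha)\geq\lambda(z(\alpha))$, and both sides have integral $\AR(\Gamma)$.
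So equality holds for all $\alpha$ in a set of full measure.

In finite dimensions, the integral of an integrable function lies in the convex cone generated by its values on any set of full measure.
By Carath\'eodory's theorem, $\mathbf 1=\sum_lq_lz(\alpha_l)$, where $q_l>0$, the vectors $z(\alpha_l)$ are linearly independent, and $\mass(S_{\alpha_l})=\lambda(z(\alpha_l))$.
Linear independence makes the $q_l$ rational.
If $k$ is a common denominator, then $\sum_lkq_lS_{\alpha_l}$ is an integral current with boundary $k\Gamma$ and mass at most $k\AR(\Gamma)$.
This contradicts Theorem~\ref{thm:main}.
\end{proof}

The flat norm $\F(\Gamma)$ is the least value of $\mass(X)+\mass(T)$ over real currents with $\Gamma=X+\partial T$.
Ibrahim, Krishnamoorthy and Vixie~\cite[Section 4]{IKV} showed that a gap between $\AZ$ and $\AR$ yields, at a suitable scale, a curve with no integral optimal decomposition.
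Their observation applies to all multiples of our curve at once.

\begin{corollary}
Rescale the curve $\Gamma$ of Theorem~\ref{thm:main} so that it lies in the unit ball.
Then for every $k\geq1$, no optimal flat norm decomposition of $k\Gamma$ consists of integral currents.
\end{corollary}

\begin{proof}
Let $k\Gamma=X+\partial T$ be optimal.
Then $X$ is a cycle, and $\mass(X)+\mass(T)\leq k\AR(\Gamma)$.
Project $X$ and $T$ to the unit ball, and fill the projection of $X$ by its cone from the origin.
This gives $k\AR(\Gamma)\leq\frac12\mass(X)+\mass(T)$.
Hence $X=0$ and $\mass(T)=k\AR(\Gamma)$.
By Theorem~\ref{thm:main}, $T$ is not integral.
\end{proof}

\section{Discussion}

The argument uses several boundary components in an essential way.
The parameter $\theta$ is the multiplicity of one of them, and Theorem~\ref{thm:nocorner} needs a rotation that preserves them all.
Joining the circles by thin bridges destroys this symmetry.
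Whether a smooth Jordan curve can have the property of Theorem~\ref{thm:main} remains open.

The parameter $t$ comes from a countability argument, so we do not exhibit a specific value.
It would be interesting to know whether the property persists on an open set of smooth curves, or whether arbitrarily small perturbations always restore a minimizer of the form $S/k$.

We also obtain no lower bound on the rate at which $\AZ(k\Gamma)/k$ approaches its limit.
Is the excess $\AZ(k\Gamma)-k\AR(\Gamma)$ bounded in $k$ for every smooth curve?

\end{document}
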